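\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Pb}{\bar P}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\sO}{\mathsf O}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sF}{\mathsf F}
\newcommand{\sD}{\mathsf D}

\begin{document}
\title{GDoF Region of the MISO BC: Three Users with Arbitrary Channel Strengths and CSIT, and Undecidability for $K$ Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized degrees of freedom (GDoF) region of the $3$ user MISO broadcast channel is characterized for any number of transmit antennas, with an arbitrary strength and an arbitrary uncertainty level for every channel coefficient. The region is given by a finite linear program. For the symmetric channel whose cross links are stronger than its direct links, the sum GDoF are found in closed form for every number of users $K$ under finite precision CSIT, and for every CSIT level when $K=3$. The linear program cannot be extended to all $K$: membership in the GDoF region is undecidable, even under finite precision CSIT.
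\end{abstract}

\section{Introduction}
The high SNR capacity of a MISO broadcast channel (BC) depends on how strong each link is and on how well the transmitter knows it. With perfect channel state information at the transmitter (CSIT), $K$ antennas provide $K$ degrees of freedom (DoF). With finite precision CSIT they provide one. This was conjectured by Lapidoth, Shamai and Wigger \cite{LSW} and proved by Davoodi and Jafar \cite{AIS} with the aligned image sets (AIS) argument. Davoodi, Yuan and Jafar \cite{DYJ} then gave every link its own strength $\alpha_{km}$ and CSIT level $\beta_{km}$, and found the sum GDoF for two users and two antennas. Their journal version \cite{DYJ2} gives the region in that setting.

Beyond two users, the known characterizations restrict the parameters. The DoF region is known when all links are equally strong and each user has one CSIT level \cite{PC}. The symmetric $K$ user channel is solved in \cite{DYJ} when the cross links have strength $\alpha\le1$ and the direct links have strength $1$. The case $\alpha>1$ is left open there, and is noted as open in \cite{PJC}. The closest work to ours is \cite{SLS}, which finds the $3$ user region under finite precision CSIT in a regime where layered superposition is optimal. Extremal gains for larger networks in that regime are studied in \cite{CWJ}. Outside it, \cite{SLS} singles out the $3$ user channel with direct strength $1$ and cross strength $2$, and bounds its sum GDoF by $15/4$.

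This work removes all restrictions for three users. The key step is a structural lemma, valid for every $K$. It says that in any reliable code each receiver decodes everything that it hears above some level, called its cut. The cuts may vary with time and with the messages. The lemma also settles the regime $\alpha>1$ under finite precision CSIT, where the example above has exactly $10/3$ GDoF. One would most like a finite description of the region for all $K$ and all parameters. We show that no such description can be computed.

Several ideas are borrowed. Our alignment estimate is that of \cite{AIS}. We sum it scale by scale, as is done for dimension profiles of projections \cite{FH}. Repeating a symbol so that different users decode it in different slots comes from \cite{TJSP,YG}, and minimum distance decoding of integer symbols follows \cite{MOMK}. The stream types for three users match the extreme rays of the entropy cone of three variables \cite{ZY}. The undecidability proof rests on a theorem of Yashfe \cite{Y} and adapts an encoding of entropy vectors due to Chan and Grant \cite{CG}. Section \ref{sec:main} states and discusses the results.

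\section{System Model}
\subsection{The Channel}
There are $M$ transmit antennas and $K$ single antenna users with independent uniform messages $W_1,\dots,W_K$. All signals are real, logarithms are binary, and $\Pb=\sqrt P$. In slot $t$, User $k$ observes
\[
Y_k(t)=y_{k,t}(X(t))+Z_k(t),\qquad y_{k,t}(x)=\sum_{m=1}^M\Pb^{\alpha_{km}}G_{km}(t)x_m .
\]
Each antenna has a unit average power constraint, and the $Z_k(t)$ are independent standard Gaussian variables.

\subsection{Bounded Density Assumption}
\begin{definition}
A family of random variables has bounded density if, for some constant $f_{\max}$, the joint density of any $j$ members, conditioned on any finite set of other members, exists and is at most $f_{\max}^j$.
\end{definition}

\subsection{Partial CSIT}
As in \cite{DYJ},
\[
G_{km}(t)=\hat G_{km}(t)+\Pb^{-\beta_{km}}\tilde G_{km}(t),\qquad 0\le\beta_{km}\le\alpha_{km}.
\]
The estimates $\hat G_{km}(t)$ and the errors $\tilde G_{km}(t)$ together have bounded density, and their magnitudes are at most a constant $\Delta\ge1$. Write $\hat G$ for all the estimates and $G$ for all the estimates and errors. The receivers know $G$. Our outer bounds let the transmitter know $\hat G$ in advance, while our schemes use only the current estimates. Finite precision CSIT means that every $\beta_{km}=0$.

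\subsection{GDoF}
The GDoF region $\mathcal D$ consists of the limits $d_k=\lim_{P\to\infty}R_k(P)/\log\Pb$ of achievable rate tuples. It is closed and convex. The largest value of $\sum_kd_k$ is $\mathcal D_\Sigma$. Constants in $O(\cdot)$ depend neither on $P$ nor on the block length.

\section{Main Results}\label{sec:main}
\subsection{$K=3$ Users}
Put $a=1+\max\alpha_{km}$, and define
\begin{align*}
\|x\|_{k,t}&=\max\Big\{\Big|\sum_m\Pb^{\alpha_{km}}\hat G_{km}(t)x_m\Big|,\ \max_m\Pb^{\alpha_{km}-\beta_{km}}|x_m|\Big\},\\
\Lambda_{k,t}(s)&=\{x\in[-1,1]^M:\|x\|_{k,t}\le\Pb^{s}\}.
\end{align*}
Thus $\Lambda_{k,t}(s)$ holds the inputs that the transmitter can keep below level $s$ at User $k$. We drop $t$ when it is clear. A \emph{cut vector} is a point $c\in[0,a]^K$.

A stream of \emph{type} $T$, where $\emptyset\ne T\subseteq[K]$, is decoded by the users in $T$ and stays below the cuts of the others. For $K=3$ there is one more type, denoted $*$. It consists of three symbols with sum zero, of which each user decodes one. The largest amplitudes at which these types can reach User $k$ are
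\begin{align*}
L_{k,T}(c)&=\max\{\|v\|_k: v\in[-1,1]^M,\ v\in\Lambda_j(c_j)\text{ for all }j\notin T\},\qquad k\in T,\\
L_{k,*}(c)&=\max\{\|w_{k+1}\|_k: w_j\in\Lambda_j(c_j)\text{ for }j=1,2,3,\ w_1+w_2+w_3=0\},
\end{align*}
with indices modulo $3$ in the second line.

Their exponents have a finite formula. Each $L_{k,\sigma}$ is the maximum of $|bz|$, over finitely many row vectors $b$, subject to $\|Az\|_\infty\le1$. Here $z=v$ or $z=(w_1,w_2)$, with dimension $p=M$ or $2M$, and $A$ lists the constraints. Expand a minor as a polynomial in the estimates, and let its \emph{order} be the largest exponent of $\Pb$ that occurs ($-\infty$ for the zero polynomial). With $I$ and $J$ ranging over sets of $p$ and $p-1$ rows of $A$, put
\[
\eta_{k,\sigma}(c)=\max_{b,J}\operatorname{ord}\det\begin{pmatrix}A_J\\ b\end{pmatrix}-\max_I\operatorname{ord}\det A_I,
\qquad \lambda_{k,\sigma}(c)=(\eta_{k,\sigma}(c)-c_k)^+ .
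\]
Lemma \ref{lem:exp} shows that $L_{k,\sigma}$ scales as $\Pb^{\eta_{k,\sigma}}$. So $\lambda_{k,\sigma}$ is the height above the cut of User $k$ that type $\sigma$ can reach. We abbreviate the sets $\{i\}$ and $\{i,j\}$ to $i$ and $ij$.

\begin{theorem}\label{thm:three}
Let $K=3$, and let $M$, $\alpha_{km}$ and $\beta_{km}$ be arbitrary. A nonnegative tuple $d$ lies in $\mathcal D$ if and only if there are a random cut vector $c$ and numbers $r_\sigma\ge0$ such that, whenever $\{i,j,k\}=\{1,2,3\}$,
\begin{align}
r_i&\le\E\,\lambda_{i,i}(c),\label{c1}\\
r_i+r_*&\le\E\,\lambda_{i,*}(c),\label{c2}\\
r_i+r_*+r_{ij}&\le\E\,\lambda_{i,ij}(c),\label{c3}\\
r_i+r_*+r_{ij}+r_{ik}&\le\E\max(\lambda_{i,ij}(c),\lambda_{i,ik}(c)),\label{c4}\\
r_i+r_*+r_{ij}+r_{ik}+r_{123}&\le\E\,\lambda_{i,123}(c),\label{c5}
\end{align}
and, for every $S\subseteq\{1,2,3\}$,
\begin{equation}\label{c6}
\sum_{k\in S}d_k\le\min(|S|,2)\,r_*+\sum_{T:\,T\cap S\ne\emptyset}r_T .
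\end{equation}
\end{theorem}

We make four observations.
\begin{enumerate}
\item {\bf A Finite Linear Program:} The functions under the expectations are continuous and piecewise affine. Divide $[0,a]^3$ into polytopes on which all of them are affine. Then $c$ may be restricted to the vertices, and (\ref{c1})--(\ref{c6}) are linear in their probabilities. So $\mathcal D$ is a polytope, and it can be computed from rational $\alpha,\beta$.

\item {\bf Two Users with Any Number of Antennas:} Put $a_k=\max_m\alpha_{km}$ and
\[
\mu_1=\lambda_{1,13}(0)=\max_m\Big(\alpha_{1m}-\alpha_{2m}+\min\big(\beta_{2m},\max_{l\ne m}\beta_{2l}\big)\Big)^+,
\]
where an empty maximum is $0$. The inner minimum arises because the signal of antenna $m$ at User 2 must be cancelled by another antenna. Define $\mu_2$ symmetrically. The slice $d_3=0$ is
\[
d_1\le a_1,\qquad d_2\le a_2,\qquad d_1+d_2\le\min(a_2+\mu_1,\ a_1+\mu_2).
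\]
Indeed, (\ref{c3}) and (\ref{c5}) bound $d_1+d_2$ by $\E(\lambda_{1,13}+\lambda_{2,123})$, and raising the cuts cannot increase this sum. The corner $d_1=a_1$ is attained by $c=(0,0,a)$, $r_1=\mu_1$, $r_{12}=a_1-\mu_1$ and $r_2=\min(\mu_2,a_2-a_1+\mu_1)$. For $M=2$ this is the result of \cite{DYJ,DYJ2}.

\item {\bf The Best CSIT Level Is Redundant:} Suppose $\beta_{km}$ is the largest CSIT level of User $k$. Lowering it to the second largest changes $\|\cdot\|_k$ by a factor $O(1/|\hat G_{km}|)$, as one sees by solving for $x_m$ in the first term of the norm. So $\mathcal D$ does not change. This confirms, for $K=3$, an expectation stated in \cite{DYJ}.

\item {\bf Finite Precision CSIT:} If $\beta=0$, each $\Lambda_k$ is a coordinate box up to a constant factor. Hence
\[
\lambda_{k,T}(c)=\Big(\max_m\big[\alpha_{km}-\max_{j\notin T}(\alpha_{jm}-c_j)^+\big]-c_k\Big)^+,\qquad\lambda_{k,*}=\lambda_{k,k},
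\]
and one may take $r_*=0$. This covers all the strengths excluded in \cite{SLS}.
\end{enumerate}

\subsection{Extension to $K$ Users}
Consider first the symmetric channel with strong cross links:
\begin{equation}\label{sym}
M=K,\qquad \alpha_{kk}=1,\qquad \alpha_{km}=\alpha=1+\delta>1\ \ (k\ne m),\qquad \beta_{km}=\beta\in[0,1].
\end{equation}

\begin{theorem}\label{thm:sym}
Assume (\ref{sym}).

(a) If $\beta=0$, then for every $K\ge2$,
\[
\mathcal D_\Sigma=\alpha+\delta+\sum_{j=3}^K\frac1j\min\big(\delta,(\alpha-(j-2)\delta)^+\big).
\]

(b) If $K=3$, then for every $\beta\in[0,1]$,
\[
\mathcal D_\Sigma=\alpha+\max\Big\{2\beta+\frac\delta2,\ \ \beta+\delta+\frac13\min(\beta+\delta,\,1-\beta)\Big\}.
\]
\end{theorem}

Under finite precision CSIT, each user adds $1-\alpha$ GDoF when $\alpha\le1$ \cite{DYJ}. When $\alpha>1$, the $j$th user ($j\ge3$) adds at most $\delta/j$, and eventually nothing.

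For $K=3$, $\alpha=2$, $\beta=0$, the value $10/3$ has a simple scheme over three slots, with one GDoF per symbol. In slot $j$, antenna $j$ sends a new symbol at full power, and the other two antennas send new symbols at amplitude $1/\Pb$. One of those two also adds, at full power, a symbol $s$ that is the same in all three slots. User $j$ decodes $s$ in slot $j$. In each other slot it cancels $s$ and decodes two symbols. Ten distinct symbols are delivered.

The last result concerns arbitrary strengths.

\begin{theorem}\label{thm:undec}
No algorithm takes $K$, nonnegative integers $(\alpha_{km})$ and an integer tuple $d$, and decides whether $d\in\mathcal D$. This holds even when $M=K$ and every $\beta_{km}=0$.
\end{theorem}

In particular, no algorithm produces a rational linear program for $\mathcal D$ for every $K$, as Theorem \ref{thm:three} does for $K=3$.

\section{Proof of Theorem \ref{thm:three}}
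The lemmas in this section hold for every $K$.

\subsection{Outer Bound}
\subsubsection{The Exponents}
\begin{lemma}\label{lem:exp}
In every slot, $\E\sup_c|\log L_{k,\sigma}(c)-\eta_{k,\sigma}(c)\log\Pb|=O(1)$.
\end{lemma}
{\it Proof.} Choose $I$ to maximize $|\det A_I|$. By Cramer's rule, every row of $A$ has coordinates in $[-1,1]$ in the basis formed by the rows of $A_I$. The feasible set therefore lies between $\{\|A_Iz\|_\infty\le1/p\}$ and $\{\|A_Iz\|_\infty\le1\}$. So $\max|bz|$ is within a constant factor of the largest coordinate of $b$ in this basis. That coordinate is within a constant factor of $\max_J|\det\binom{A_J}{b}|/|\det A_I|$.

The cuts only scale rows, and each estimate appears multiplied by its own $\Pb^{\alpha_{km}}$. Hence a nonzero minor equals $\Pb^{\operatorname{ord}}q(\hat G(t))$, where the polynomial $q$ does not depend on $c$, has bounded degree, and has largest coefficient between $1$ and a constant in magnitude. For such $q$, the set $\{|q|\le\epsilon\}$ in a fixed cube has measure $O(\epsilon^\theta)$ for a fixed $\theta>0$ \cite{CW}. Bounded density gives $\E|\log|q||=O(1)$. There are finitely many minors. \hfill$\square$

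\subsubsection{Bounding the Probability of Alignment}
We have $|y_{k,t}(x)|\le(1+M\Delta)\|x\|_{k,t}$. In the other direction, let $\psi$ be the $\mathcal N(0,2)$ density. There is a constant $\kappa$ such that, for any vectors $x(t)$ determined by $\hat G$,
\begin{equation}\label{align}
\E\Big[\prod_t\psi\big(y_{k,t}(x(t))\big)\Big|\hat G\Big]\le\prod_t\frac{\kappa}{\max(1,\|x(t)\|_{k,t})}.
\end{equation}
To prove this, put $u_t=\max_m\Pb^{\alpha_{km}-\beta_{km}}|x_m(t)|$. If $\|x(t)\|_{k,t}\le1$, use $\psi\le1$. If $\|x(t)\|_{k,t}>2M\Delta u_t$, then $|y_{k,t}(x(t))|\ge\|x(t)\|_{k,t}/2$, and we use $\psi(y)\le1/|y|$. In each remaining slot, select the error $\tilde G_{km}(t)$ whose index $m$ attains $u_t$. Integrate jointly over the selected errors, given all other channel variables. Each such slot contributes at most $f_{\max}/u_t\le2M\Delta f_{\max}/\|x(t)\|_{k,t}$.

\subsubsection{Quantized Inputs}
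Let $d\in\mathcal D$. For each $P$ take a code of length $n$ with error probability at most $1/\log P$, whose normalized rates tend to $d$. We may assume that the encoder is deterministic. Write $e$ for any term that is $O(n\log\log P)$.

By the power constraint, the integer parts of the inputs have entropy $O(n)$. They and the output produced by the fractional parts determine the actual output. So we may replace the inputs by their fractional parts, and Fano's inequality gives
\begin{equation}\label{fano}
X(t)\in[0,1)^M,\qquad nR_k\le h(Y_k|G)-h(Y_k|W_k,G)+e .
\end{equation}

For a symmetric convex body $\Lambda$, fix a maximal subset of $[0,1]^M$ whose pairwise differences lie outside $\Lambda$. Let $[x]_\Lambda$ be the first of its points with $x-[x]_\Lambda\in\Lambda$. By comparing volumes, a translate of $\rho\Lambda$ holds at most $(2\rho+1)^M$ of these points. We apply this quantizer slot by slot, and we use the following consequence repeatedly. If some information confines every $X(t)$ to a translate of a constant multiple of $\Lambda(t)$, then $[X]_\Lambda$ has entropy $O(n)$ given that information.

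\subsubsection{Every Code Has Cuts}
\begin{lemma}\label{lem:cut}
There are cuts $C=(C_k(t))$ in $[0,a]$, determined by the messages and $\hat G$, with $H(C)\le e$, such that $A_k=([X(t)]_{\Lambda_{k,t}(C_k(t))})_{t\le n}$ has the following properties.

(a) $H(W_k|A_k,C,\hat G)\le e$.

(b) Let $V$ be discrete, and let $s_t\ge0$ be functions of $(C,\hat G)$. Suppose that any two inputs consistent with the same $(V,C,\hat G)$ differ in slot $t$ by a vector $x$ with $\|x\|_{k,t}\le\Pb^{C_k(t)+s_t}$. Then
\[
H(A_k|V,C,\hat G)\le\sum_t\E s_t\log\Pb+e .
\]
\end{lemma}
{\it Proof.} Let $\Gamma$ be the grid in $[0,a]$ with spacing $a/\lceil\log\Pb\rceil$. For a sequence $g=(g_t)$, put $|g|=\sum_tg_t\log\Pb$ and $\Lambda_k(g)=\prod_t\Lambda_{k,t}(g_t)$. Let $X'$ be a conditionally independent copy of the input $X$ given $(W_k,\hat G)$. Define
\[
\pi_g=\Pr\{X'-X\in\Lambda_k(g)\mid W_1,\dots,W_K,\hat G\},
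\]
and let $C_k$ be the first maximizer of $\pi_g2^{-|g|}$ over $g\in\Gamma^n$. Then $H(C)\le nK\log|\Gamma|\le e$.

The density of $Y_k$ given $(W_k,G)$ is a Gaussian mixture over $X'$. Apply Jensen's inequality to the average over the noise and the estimation errors, and then apply (\ref{align}). With $\E'$ denoting the average over $X'$,
\[
h(Y_k|W_k,G)\ge-\E\log\E'\prod_t\frac{\kappa}{\max(1,\|X(t)-X'(t)\|_{k,t})}.
\]
For large $P$ every norm here is at most $\Pb^a$. Round each denominator up to the next $\Pb^{g_t}$ with $g_t\in\Gamma$, which changes it by a factor of at most $2^a$. The inner average is then at most $(2^a\kappa)^n\sum_g\pi_g2^{-|g|}$. Bounding the sum by $|\Gamma|^n$ times its largest term gives
\[
h(Y_k|W_k,G)\ge\E[-\log\pi_{C_k}]+\E|C_k|-e .
\]
Fix $(C,W_k,\hat G)$. For a sequence $u$ of quantization points, let $q(u)$ be the probability that $X'\in u+2\Lambda_k(C_k)$, under the law of $X'$ given $(W_k,\hat G)$. Then $\pi_{C_k}\le q(A_k)$ and $\sum_uq(u)\le5^{Mn}$. Gibbs' inequality yields
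\begin{equation}\label{low}
h(Y_k|W_k,G)\ge H(A_k|W_k,C,\hat G)+\E|C_k|-e .
\end{equation}

Now let $g\ge C_k$ be any function of $(C,\hat G)$, and put $A'=[X]_{\Lambda_k(g)}$. Given $(A',C,G)$, the output in slot $t$ has variance $O(\Pb^{2g_t})$. Hence
\begin{equation}\label{up}
h(Y_k|G)\le H(A'|C,\hat G)+\E|g|+e .
\end{equation}
With $g=C_k$, (\ref{fano})--(\ref{up}) give $nR_k\le I(W_k;A_k|C,\hat G)+e$, which proves (a).

With $g=C_k+s$, they give
\[
H(A_k|C,\hat G)\le nR_k+H(A_k|W_k,C,\hat G)\le H(A'|C,\hat G)+\E|s|+e .
\]
Given $(C,\hat G)$, each of $A_k$ and $V$ determines $A'$ up to entropy $O(n)$. The first fact gives $H(A_k|A',C,\hat G)\le\E|s|+e$. The second then gives (b). \hfill$\square$

\medskip
From now on we pass to a subsequence of values of $P$ and write
\[
\cH(\cdot)=\lim\frac{H(\cdot\,|\,C,\hat G)}{n\log\Pb},
\]
with $\cI$ for the corresponding mutual information. Only finitely many variables are involved, so all these limits may be assumed to exist. We may also assume that the cut vector of a uniformly chosen slot converges in distribution to a random vector $c$. By Lemma \ref{lem:cut}(a) and $H(C)\le e$,
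\begin{equation}\label{rates}
\sum_{k\in S}d_k=\cH((W_k)_{k\in S})\le\cH((A_k)_{k\in S}).
\end{equation}

\subsubsection{The GDoF Bound}
Let $K=3$, and write $\Lambda_i$ for $\Lambda_{i,t}(C_i(t))$. Define
\[
U_{ij}=[X]_{\Lambda_i+\Lambda_j},\qquad U=[X]_{\Lambda_1+\Lambda_2+\Lambda_3}.
\]
In the sense of $\cH$, the variable $U_{ij}$ is a function of $A_i$ and also of $A_j$, and $U$ is a function of each $U_{ij}$. Lemmas \ref{lem:exp} and \ref{lem:cut}(b) give
\begin{gather*}
\cH(A_i|A_j,A_k)\le\E\lambda_{i,i},\qquad \cH(A_i|A_k)\le\E\lambda_{i,ij},\qquad\cH(A_i)\le\E\lambda_{i,123},\\
\cH(A_i|U)\le\E\max(\lambda_{i,ij},\lambda_{i,ik}),\qquad \cH(A_i|U_{ij},U_{ik})\le\E\lambda_{i,*}.
\end{gather*}
For the first four bounds, the difference $x$ of two consistent inputs lies in $2(\Lambda_j\cap\Lambda_k)$, in $2\Lambda_k$, in $[-1,1]^M$, and in $2(\Lambda_1+\Lambda_2+\Lambda_3)$, respectively. For the last, take $j=i+1$ and write $x/2=u_i+u_j=u_i'+u_k$, each vector lying in the body with its index. The triple $((u_i-u_i')/2,\,u_j/2,\,-u_k/2)$ is feasible for $L_{i,*}$. Hence $\|x\|_i\le2\Pb^{C_i(t)}+4L_{i,*}$.

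Put $z=\cH(U)$. The quantity $\iota=\cI(A_i;A_j)-\cI(A_i;A_j|A_k)$ does not depend on the order of the indices. Define
\[
r_*=(z-\iota)^+,\quad r_i=\cH(A_i|A_j,A_k),\quad r_{ij}=\cI(A_i;A_j|A_k)-r_*,\quad r_{123}=\max(z,\iota).
\]
These are nonnegative because $\cI(A_i;A_j)\ge z$. By the chain rule, the right side of (\ref{c6}) equals $\cH((A_k)_{k\in S})$. So (\ref{c6}) follows from (\ref{rates}).

The left sides of (\ref{c1}), (\ref{c3}) and (\ref{c5}) are $\cH(A_i|A_j,A_k)$, $\cH(A_i|A_k)$ and $\cH(A_i)$. The left side of (\ref{c4}) is $\cH(A_i)-r_{123}\le\cH(A_i|U)$. It remains to check (\ref{c2}). If $r_*=0$, then $r_i\le\cH(A_i|U_{ij},U_{ik})$. Otherwise,
\begin{align*}
r_i+r_*&=\cH(A_i)+z-\cI(A_i;A_j)-\cI(A_i;A_k)\\
&\le\cH(A_i)+\cH(U)-\cH(U_{ij})-\cH(U_{ik})\le\cH(A_i|U_{ij},U_{ik}),
\end{align*}
where the last step is submodularity. This proves the outer bound.

\subsection{Achievability}
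\begin{lemma}\label{lem:ach}
Suppose that a random cut vector $c$ and numbers $r_\sigma\ge0$ satisfy
\begin{equation}\label{hall}
\sum_{\sigma\in\mathcal F}r_\sigma\le\E\max_{\sigma\in\mathcal F}\lambda_{k,\sigma}(c)
\end{equation}
for every user $k$ and every nonempty family $\mathcal F$ of types that it decodes. Then one can simultaneously deliver $r_T$ GDoF to any chosen member of each $T$ and, if $K=3$, $r_*$ GDoF to each of two chosen users.
\end{lemma}
{\it Proof.} Fix $0<5\xi<\epsilon$ and put $Q=\lfloor\Pb^{\epsilon-5\xi}\rfloor$. Choose a block of $n_0$ slots, with cut vectors $c(t)$ whose averages match the expectations in (\ref{hall}) to within $\epsilon$. The block carries $\lfloor n_0(r_\sigma-3\epsilon)^+/\epsilon\rfloor$ streams of type $\sigma$. A stream of type $T$ is an integer $u\in[0,Q)$. A stream of type $*$ is a triple with $u_1+u_2+u_3=0$, whose entries for the two chosen users are integers in $[0,Q)$.

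{\it Matching.} User $k$ has positions $(t,i)$ with $i\ge1$. Such a position admits type $\sigma$ if $(i+1)\epsilon\le\lambda_{k,\sigma}(c(t))$. At least $\sum_t(\max_{\sigma\in\mathcal F}\lambda_{k,\sigma}(c(t))/\epsilon-2)$ positions admit some type in $\mathcal F$. By (\ref{hall}) and Hall's theorem, the streams that User $k$ decodes can be matched to distinct positions that admit them.

{\it Transmission.} For each user $k$ and each stream matched to a position $(t,i)$ of that user, send one copy of the stream in slot $t$. The copy is
\[
\theta uv/Q\qquad\text{or}\qquad\theta(u_1w_2-u_2w_1)/Q,
\]
where $v$ or $(w_1,w_2,w_3)$ attains $L_{k,\sigma}(c(t))$. Each copy has its own independent $\theta$, uniform on $[0,1]$ and known to all. The copies are added, and a constant scaling, which we suppress, meets the power constraint.

Because both triples sum to zero,
\[
u_1w_2-u_2w_1=u_kw_{k+1}-u_{k+1}w_k\qquad\text{for }k=1,2,3 .
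\]
At User $k$, the second term has amplitude $O(\Pb^{c_k(t)})$ after division by $Q$. So every copy of type $*$ acts on User $k$ as the symbol $u_k$ sent along $v=w_{k+1}$. In slot $t$, User $k$ thus receives a known linear combination of the symbols that it decodes, plus $O(\Pb^{c_k(t)})$, plus noise.

{\it Decoding a block.} By Lemma \ref{lem:exp}, and by (\ref{align}) applied to $\Pb^\xi v/\|v\|_k$, with probability tending to one as $P\to\infty$, every copy satisfies
\[
|y_{k,t}(v)|\ge\Pb^{c_k(t)+(i+1)\epsilon-2\xi}
\]
at the user and position for which it was sent. Condition on such channel values.

Consider a nonzero difference between two symbol vectors of User $k$. Let $i_t$ be the largest index of a position in slot $t$ whose matched symbol differs, with $i_t=0$ if there is none. There are at most $\prod_t(9Q)^{i_t}$ differences with a given pattern $(i_t)$. If $i_t\ge1$, vary the $\theta$ of the copy at $(t,i_t)$. This shows that the two linear combinations in slot $t$ are within $\Pb^{c_k(t)+2\xi}$ with probability at most $2Q\Pb^{4\xi-(i_t+1)\epsilon}$. These events are independent across slots, and
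\[
(9Q)^{i_t}\cdot2Q\Pb^{4\xi-(i_t+1)\epsilon}=O(\Pb^{-\xi}).
\]
The number of patterns is bounded. So, with probability tending to one, any two symbol vectors are separated by $\Pb^{c_k(t)+2\xi}$ in some slot, and all noise samples in the block are at most $\Pb^\xi$. Call the block good in that case. In a good block every user decodes correctly, whatever symbols were sent.

{\it Reliability.} Let $p_P\to0$ be the probability of a bad block when the channel variables are independent and uniform on $[-\Delta,\Delta]$. Under the actual law, bounded density shows that any $j$ given blocks are all bad with probability at most $(\kappa'p_P)^j$, for a constant $\kappa'$. Hence more than $\rho N$ of $N$ blocks are bad with probability at most $2^N(\kappa'p_P)^{\rho N}$. For fixed $\rho>0$ and large $P$, this vanishes as $N\to\infty$. Protect each message symbol by an outer code across blocks. By the Gilbert--Varshamov bound, a fraction $\rho$ of errors can be corrected at relative rate $1-2\rho-O(1/\log Q)$. Finally, fix a good realization of the $\theta$'s and let $\rho$, $\xi$ and $\epsilon$ tend to zero, in that order. \hfill$\square$

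\medskip
For $K=3$ we have
\[
\lambda_{i,i}\le\lambda_{i,*}\le\lambda_{i,ij}\le\lambda_{i,123}\qquad(j\ne i).
\]
The first inequality follows by taking $w_i=0$. The second holds because $\|w_j\|_i$ and $\|w_k\|_i$ differ by at most $\Pb^{c_i}$. Therefore (\ref{c1})--(\ref{c5}) imply (\ref{hall}). The region (\ref{c6}) is a polymatroid. Each of its maximal vertices is obtained by ordering the users, giving type $T$ to its first member, and giving type $*$ to the first two users. Lemma \ref{lem:ach} and time sharing complete the proof.

\section{Proof of Theorem \ref{thm:sym}}
Put $\gamma=\beta+\delta\le\alpha$. A signal at \emph{level} $\ell\le\alpha$ has transmit amplitude $\Pb^{\ell-\alpha}$. Given a cut vector, the state of User $k$ at level $\ell$ is
\[
\sO\ \text{ if }\ell<c_k,\qquad\sZ\ \text{ if }c_k\le\ell<c_k+\beta,\qquad\sF\ \text{ if }c_k+\beta\le\ell<c_k+\gamma,\qquad\sD\ \text{ otherwise.}
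\]
A user is \emph{listening} if its state is not $\sO$.

\subsection{Outer Bound}
\subsubsection{Part (a)}
When $\beta=0$, each $\Lambda_k$ is a coordinate box up to a constant factor. So, for any strengths, we may take $A_k$ to consist of the first $\lfloor(\alpha_{km}-C_k(t))^+\log\Pb\rfloor$ binary digits of every $X_m(t)$. This changes entropies by $O(n)$.

Assign the $i$th digit to level $\alpha-i/\log\Pb$. A digit of antenna $m$ is held by all users listening at its level, except for User $m$ if that user is in state $\sF$. Its \emph{multiplicity} is the number of users holding it. Let $o_k(\ell)$ be the least multiplicity at level $\ell$ among the antennas $m\ne k$. This function is nondecreasing, and it is at least $1$ for $\ell\ge c_k$.

Let $\Pi_j$ collect the digits of multiplicity at least $j$, and put $p_j=\cH(\Pi_j|\Pi_{j+1})$. By (\ref{rates}), $\sum_kd_k\le\sum_{j=1}^Kp_j$. Shearer's inequality \cite{CGFS} says that if every variable in a collection lies in at least $j$ of some given subsets, then the entropies of those subsets sum to at least $j$ times the joint entropy. Apply it to the digits of multiplicity $j$, conditioned on $\Pi_{j+1}$. The chain rule then gives, for $1\le N\le K$,
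\begin{equation}\label{shearer}
\sum_{j\le N}jp_j\le\sum_k\cH(A_k|\Pi_{N+1}).
\end{equation}

Suppose $\ell\ge c_k$ and $o_k(\ell)>N$. Then $\Pi_{N+1}$ contains all digits of the antennas $m\ne k$ from level $\ell$ upward. It also contains those of antenna $k$ from level $\ell+\delta$ upward, because every user listening at level $\ell$ holds them. So Lemma \ref{lem:cut}(b) bounds the $k$th term of (\ref{shearer}) by the mean length of $\{\ell\in[c_k,\alpha]:o_k(\ell)\le N\}$. Add the inequalities (\ref{shearer}) with weights $\frac1N-\frac1{N+1}$ for $N<K$ and $\frac1K$ for $N=K$. The result is
\begin{equation}\label{price}
\mathcal D_\Sigma\le\max_c\int_0^\alpha\sum_{k:\,c_k\le\ell}\frac{d\ell}{o_k(\ell)} .
\end{equation}

Let $\nu(\ell)$ users be listening at level $\ell$. Of these, $f=\nu(\ell)-\nu(\ell-\delta)$ are in state $\sF$. The integrand is at most $1+g(\ell)$, where
\[
g=\begin{cases}0,&f=0\text{ or }\nu\le1,\\ 1/\nu,&f=1,\ \nu\ge2,\\ 1/(\nu-1),&f\ge2.\end{cases}
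\]
In particular, $g(\ell)\le1/(\nu(\ell-\delta)+1)$.

Follow a progression $\ell_0,\ell_0+\delta,\dots$ with $0<\ell_0<\delta$. The first positive value of $g$ is at most $1$. After $i$ positive values, at least $i+1$ users are listening, so the next positive value is at most $1/(i+2)$. There are at most $K-1$ positive values. Hence the sum of $g$ over the first $J$ points is at most the sum of the first $J$ terms of
\[
1,\ \tfrac13,\ \tfrac14,\ \dots,\ \tfrac1K,\ 0,\ 0,\dots
\]
Integrating over $\ell_0$ gives the bound in (a).

\subsubsection{Part (b)}
Add (\ref{c1}), (\ref{c2}), (\ref{c4}) and (\ref{c5}) over the users, with weights $\frac13,\frac16,\frac16,\frac13$. With $\{j,l\}$ denoting the users other than $k$, this gives
\[
\mathcal D_\Sigma\le\max_c\sum_k\Big(\tfrac13\lambda_{k,k}+\tfrac16\lambda_{k,*}+\tfrac16\max(\lambda_{k,kj},\lambda_{k,kl})+\tfrac13\lambda_{k,123}\Big).
\]
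Write each height $\lambda$ as the length of the interval of levels $(c_k,c_k+\lambda)$. Fix a level $\ell>c_k$ at which no user changes state. Call an entry of a vector \emph{large} if its magnitude is at least a constant times $\Pb^{\ell-\alpha}$, and \emph{small} if it is below $\Pb^{\ell-\alpha}$ by a fixed power of $\Pb$. The following hold with probability tending to one.
\begin{itemize}
\item If a type reaches above $\ell$, its maximizing vector has a large entry. For type $*$, both $w_j$ and $w_l$ have one.
\item A vector in $\Lambda_j$ has only small entries if User $j$ is in state $\sD$. Only its $j$th entry can fail to be small if User $j$ is in state $\sF$.
\item If User $l$ is listening and $j\ne l$, no vector in $\Lambda_l$ has a large $j$th entry and all other entries small.
\end{itemize}
These facts restrict which terms can contribute at level $\ell$. The third term needs one of $j,l$ not to be in state $\sD$. The first two need both not to be in state $\sD$. If one of $j,l$ is in state $\sF$ and the other is listening, the first term is absent. In that case the second is also absent if $k$ is in state $\sD$, since $w_k$ would then be small. It is absent as well if all three users are in state $\sF$, since nothing could cancel the $j$th entry of $w_j$.

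The total at level $\ell$ is therefore at most $1+g(\ell)$, with $g$ as follows. If at most one user is listening, $g=0$. If exactly two are, $g$ is $1$, $\frac12$ or $0$ according as none, one or both are in state $\sD$. If all three are listening, then
\[
\begin{array}{c|cccccccccc}
&\sZ\sZ\sZ&\sF\sZ\sZ&\sF\sF\sZ&\sF\sF\sF&\sD\sZ\sZ&\sD\sF\sZ&\sD\sF\sF&\sD\sD\sZ&\sD\sD\sF&\sD\sD\sD\\\hline
g&2&4/3&1&1/2&1&1/2&1/2&1/3&1/3&0
\end{array}
\]
We now maximize $\int_0^\alpha g$. Subtracting the least cut from all cuts cannot decrease it, so let $c=(0,x,y)$ with $x\le y$. Lowering $x$ to $0$ raises $g$ by $1$ on $(0,\min(x,\gamma))$. It lowers $g$ by at most $\frac13$ on a subset of $(\beta,\gamma)$ of length at most $\min(x,\beta)$, by at most $\frac23$ on a subset of $(\gamma,\alpha)$ of length at most $\min(x,\gamma)$, and nowhere else. So we may take $x=0$, and then
\[
\int_0^\alpha g\le\gamma+(\beta-y)^+-\tfrac12(\delta-y)^++\tfrac13\min(y,\gamma,\alpha-\gamma).
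\]
For $y\ge\beta$ this is at most $\gamma+\frac13\min(\gamma,\alpha-\gamma)$. For $y<\beta$ it is at most $\gamma+\beta-\frac\delta2-\frac y6\le2\beta+\frac\delta2$. Since $\alpha-\gamma=1-\beta$, the bound in (b) follows.

\subsection{Achievability}
\subsubsection{Part (a)}
Assign the cuts $0,0,\delta,2\delta,\dots,(K-2)\delta$, capped at $a$, to the users in uniformly random order. For $c_k<\ell<\alpha$, let $T(k,\ell)$ be the smallest set of users that holds level $\ell$ of an antenna $m\ne k$. Sending on that antenna shows that $\ell\le c_k+\lambda_{k,T(k,\ell)}(c)$.

Let $r_T$ be the mean length of $\{\ell:T(k,\ell)=T\}$. By symmetry it is the same for all $k\in T$. These rates satisfy (\ref{hall}), and
\[
\sum_Tr_T=\sum_k\E\int_{c_k<\ell<\alpha}\frac{d\ell}{|T(k,\ell)|}.
\]
This is the integral in (\ref{price}). For the chosen cuts its integrand is $2$ on $(0,\delta)$, is $1+1/j$ on $((j-2)\delta,(j-1)\delta)$ for $3\le j\le K$, and is $1$ above $(K-1)\delta$. This gives (a).

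\subsubsection{Part (b)}
Send on antenna $j$ at level $\ell=\min(c_j+\gamma,\alpha)$, and null the estimated signal at User $j$ with another antenna at level $\ell-\delta$. Up to a factor that is bounded in probability, this vector lies in $\Lambda_j(c_j)$. It reaches the other users at level $\ell$.

First take $c=(0,0,0)$. The vector above gives $\lambda_{i,ij}\ge\gamma$. Zero-forcing at level $\beta$ gives $\lambda_{i,i}\ge\beta$, because a generic $3\times3$ matrix with zero diagonal is invertible. So $r_i=\beta$, $r_{ij}=\delta/2$, $r_{123}=\alpha-\gamma$ and $r_*=0$ are feasible. Their sum is $\alpha+2\beta+\delta/2$.

Next take a uniformly random permutation of $(0,0,\gamma)$, and put $w=\min(\gamma,\alpha-\gamma)$. If $i$ and $j$ are the users with cut $0$, the same vectors give $\lambda_{i,i}\ge\gamma$ and $\lambda_{i,ij}\ge\gamma+w$. Also $\lambda_{k,123}=\alpha-c_k$ for every $k$. So $r_i=2\gamma/3$, $r_{ij}=w/3$, $r_{123}=\alpha-\gamma-2w/3$ and $r_*=0$ are feasible. Their sum is $\alpha+\gamma+w/3$. This proves (b).

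\section{Proof of Theorem \ref{thm:undec}}
Let $\overline{\Gamma^*_N}$ be the closure of the set of vectors $(H(U_S))_{S\subseteq[N]}$ of joint entropies of $N$ random variables on finite alphabets. It is a convex cone \cite{ZY}. Yashfe \cite[Theorem 1]{Y} proved that no algorithm decides, given $N$ and an integer vector $h$, whether $h\in\overline{\Gamma^*_N}$. We reduce this problem to ours. Put $E=[N]$. We may assume that $N\ge2$, $h(\emptyset)=0$ and $0\le h(S)\le h(E)$ for all $S$, since the other cases are trivial.

For each nonempty $S\subseteq E$, create a \emph{register} $S$ of size $s_S=h(S)$ and a register $S'$ of size $s_{S'}=h(E)-h(S)$. Create the following \emph{rules}, each with parents on the left and a child on the right:
\[
S\to\{i\}\quad(i\in S,\ |S|\ge2),\qquad\qquad(\{i\})_{i\in S},\,S'\to E\quad(\emptyset\ne S\subseteq E).
\]
Let $B$ be one plus the sum of all sizes. The channel has an antenna for each register and a private antenna for each user. The users and their demands are as follows.
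\begin{itemize}
\item One \emph{guard} hears antenna $E$ at strength $2B+h(E)$. It hears the other registers and its private antenna at strength $2B$. Its demand is $d_0=2B+h(E)$.
\item For each register $v$, a \emph{size checker} hears $v$ at strength $B+s_v$ and its private antenna at strength $B$. Its demand is $B$.
\item For each rule, with parents $v_1,v_2,\dots$, a \emph{rule checker} hears $v_i$ at strength $B+s_{v_1}+\dots+s_{v_i}$. It hears the child and its private antenna at strength $B$. Its demand is $B$.
\end{itemize}
All other strengths are zero, and $\beta=0$. Add users with zero strengths and zero demands until $K=M$. We claim that $d\in\mathcal D$ if and only if $h\in\overline{\Gamma^*_N}$.

\subsection{Outer Bound}
Suppose $d\in\mathcal D$, and represent each $A_k$ by binary digits as in Section 5.1.1. Let $V_v$ consist of the first $\lfloor B\log\Pb\rfloor$ digits of antenna $v$ in all slots.

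For the guard, Lemma \ref{lem:cut} gives $d_0\le\cH(A_0)\le\E(d_0-c_0)^+$. Hence $c_0=0$ almost surely and $\cH(A_0|W_0)=0$. In the sense of $\cH$, every register antenna is therefore a function of $W_0$ down to depth $2B$. Lemma \ref{lem:cut}(b) also gives $\cH(A_0|V_E)\le2B$, so $\cH(V_E)\ge h(E)$.

A checker $u$ hears the registers at strengths at most $2B$. Given $W_0$, only its private antenna remains unknown, so
\[
B\le\cH(A_u|W_0)\le\E(B-c_u)^+ .
\]
Hence $c_u=0$ almost surely. Let $v$ be the register of a size checker or the child of a rule checker. Then $V_v$ is a function of $A_u$ and also of $W_0$. For every function $V$ of $W_0$, it follows that
\[
\cH(A_u|V)\ge\cH(V_v|V)+\cH(A_u|W_0)\ge\cH(V_v|V)+B .
\]
For a size checker, take $V$ constant. Lemma \ref{lem:cut}(b) bounds the left side by $B+s_v$, so $\cH(V_v)\le s_v$. For a rule checker, take $V=(V_{v_1},V_{v_2},\dots)$. The left side is then at most $B$, so the parents determine the child. Therefore
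\[
h(S)\le\cH(V_E)-\cH(V_{S'})\le\cH((V_{\{i\}})_{i\in S})\le\cH(V_S)\le h(S).
\]
So $h$ is a limit of scaled conditional entropy vectors. These lie in the closed convex cone $\overline{\Gamma^*_N}$, and hence so does $h$.

\subsection{Achievability}
Suppose $h\in\overline{\Gamma^*_N}$ and fix a small $\xi>0$. Choose $U_1,\dots,U_N$ with rational probabilities and $|H(U_S)-h(S)|<\xi$ for all $S$. Let $\mathcal T$ be the set of sequences of a suitable length $\log\Pb+O(1)$ whose empirical distribution is exactly that of $U_E$. For large $P$, $|\mathcal T|\ge\Pb^{h(E)-2\xi}$.

In each slot, part of the guard's message selects $\omega\in\mathcal T$. Register $S$ holds the projection of $\omega$ on $S$. Register $S'$ holds the position of $\omega$ among the members of $\mathcal T$ with that projection. In every rule the parents then determine the child, and register $E$ determines all the registers. The fibers of each projection have equal size, so register $v$ takes at most $\Pb^{s_v+3\xi}$ values. Split its content into a head with at most $\Pb^{(s_v-\xi)^+}$ values and a tail with $O(\Pb^{4\xi})$ values.

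Send each head on its register antenna, using equally spaced points of $[0,1]$. Each private antenna sends a message symbol in the same way, with $\lfloor\Pb^{B-\xi}\rfloor$ points for a checker and $\lfloor\Pb^{2B-\xi}\rfloor$ points for the guard. After $n_0$ such slots, use one extra slot to send all their tails on every private antenna. We can take $n_0$ proportional to $1/\xi$ while the tails have at most $\Pb^{1/2}$ joint values.

Every checker and the guard first decode the tails. A rule checker then decodes and cancels the heads of the parents in decreasing order of strength. It computes and cancels the child, and decodes its private symbol. A size checker decodes and cancels its register, and then decodes its private symbol. The guard decodes register $E$, computes and cancels all the registers, and decodes its private symbol. At every step the spacing of the received points exceeds the remaining signals by a factor of order $\Pb^\xi$. So a block is decoded correctly with probability tending to one, and the outer code of Lemma \ref{lem:ach} makes the scheme reliable. Letting $\xi\to0$ gives $d\in\mathcal D$, which proves the theorem.

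\section{Conclusion}
Every reliable code for the MISO BC behaves, in the GDoF sense, as if each receiver decoded all that it hears above a cut. For three users the resulting entropy problem has a finite solution, and this gives the whole region for all strengths and CSIT levels. For unbounded $K$ it is at least as hard as recognizing limits of entropy vectors, which is undecidable. Two questions are not settled here. One is the symmetric channel with $K\ge4$, $\alpha>1$ and $\beta>0$. The other is the general region for any fixed $K\ge4$, about which Theorem \ref{thm:undec} says nothing.

\begin{thebibliography}{99}\small
\bibitem{LSW} A. Lapidoth, S. Shamai and M. Wigger, ``On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information,'' Allerton Conference, 2005.
\bibitem{AIS} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
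\bibitem{DYJ} A. G. Davoodi, B. Yuan and S. A. Jafar, ``GDoF of the MISO BC: Bridging the gap between finite precision and perfect CSIT,'' arXiv:1602.02203.
\bibitem{DYJ2} A. G. Davoodi, B. Yuan and S. A. Jafar, ``GDoF region of the MISO BC: Bridging the gap between finite precision and perfect CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{PC} E. Piovano and B. Clerckx, ``Optimal DoF region of the $K$-user MISO BC with partial CSIT,'' arXiv:1703.07191.
\bibitem{PJC} E. Piovano, H. Joudeh and B. Clerckx, ``Generalized degrees of freedom of the symmetric cache-aided MISO broadcast channel with partial CSIT,'' arXiv:1712.05244.
\bibitem{SLS} A. G. Davoodi and S. A. Jafar, ``Optimality of simple layered superposition coding in the 3 user MISO BC with finite precision CSIT,'' arXiv:1801.07419.
\bibitem{CWJ} Y.-C. Chan, J. Wang and S. A. Jafar, ``Towards an extremal network theory: Robust GDoF gain of transmitter cooperation over TIN,'' arXiv:1901.09885.
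\bibitem{FH} K. J. Falconer and J. D. Howroyd, ``Packing dimensions of projections and dimension profiles,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol. 121, 1997.
\bibitem{TJSP} R. Tandon, S. A. Jafar, S. Shamai and H. V. Poor, ``On the synergistic benefits of alternating CSIT for the MISO broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{YG} X. Yi and D. Gesbert, ``Topological interference management with transmitter cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{MOMK} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{ZY} Z. Zhang and R. W. Yeung, ``A non-Shannon-type conditional inequality of information quantities,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, 1997.
\bibitem{Y} G. Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302.
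\bibitem{CG} T. Chan and A. Grant, ``Dualities between entropy functions and network codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{CW} A. Carbery and J. Wright, ``Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$,'' \emph{Math. Res. Lett.}, vol. 8, 2001.
\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser. A}, vol. 43, 1986.
\end{thebibliography}
\end{document}
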